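\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Assumption}{Assumption}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\title{Stable Martin boundaries and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ancona, the Martin compactification of a finite range random walk on a hyperbolic group survives every small, site-dependent modification of the transition probabilities. We prove the converse: for any finitely supported irreducible random walk on an infinite group, and any eigenvalue above the spectral radius, this stability forces the group to be hyperbolic. For symmetric walks it is enough to modify the conductances. In particular, a non-amenable group is hyperbolic if and only if the Martin compactification of its Cayley graph does not depend on the choice of uniformly elliptic conductances. The proofs rest on a geometric obstruction to stability, valid for all uniformly irreducible chains. It also shows that a reflected random walk with bounded jumps in an orthant of any dimension can be stable only if its Martin boundary is a single point.

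\medskip

\noindent\textsc{R\'esum\'e.} D'apr\`es un th\'eor\`eme d'Ancona, la compactification de Martin d'une marche al\'eatoire \`a port\'ee finie sur un groupe hyperbolique r\'esiste \`a toute petite modification, m\^eme inhomog\`ene, des probabilit\'es de transition. Nous d\'emontrons la r\'eciproque, pour toute valeur propre non critique. Dans le cas sym\'etrique, il suffit de modifier les conductances. La m\'ethode s'applique aussi aux marches r\'efl\'echies dans un orthant de dimension quelconque.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Martin boundary and stability}

\subsubsection*{Green functions and Martin compactification}
Let $p$ be an irreducible sub-stochastic matrix on a countably infinite set $E$ with base point $o$, and let $\rho=\limsup_n p^{(n)}(o,o)^{1/n}$ be its spectral radius. For $t>\rho$, and also for $t=\rho$ if the series converges, set
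\begin{equation*}
 g_p(x,y)=\sum_{n\geq0}p^{(n)}(x,y)\,t^{-n}\qquad\text{and}\qquad k_p(x,y)=\frac{g_p(x,y)}{g_p(o,y)}.
\end{equation*}
The $t$-Martin compactification is the metrizable compactification of the discrete set $E$ on which the functions $k_p(x,\cdot)$ extend continuously and separate the boundary points. Its boundary carries an integral representation of the positive solutions of $ph=th$. The classical theory corresponds to $t=1$; see \cite[Ch.~IV]{Wo-00}. We say that two compactifications are \emph{the same} if the identity of $E$ extends to a homeomorphism between them.

\subsubsection*{Two notions of stability}
Picardello and Woess \cite{PiWo-92} studied whether the compactification is the same for all $t>\rho$. Ignatiouk-Robert \cite{IR-10} found a reflected walk on a half-space for which it is not. More recently, Ignatiouk-Robert, Kurkova and Raschel \cite{IKR} proposed to vary the transition probabilities instead of the eigenvalue. Extending a result of Kurkova and Malyshev \cite{KuMa-98}, they described reflected walks in the quadrant whose boundary is countable or uncountable according to the rationality of a parameter. They pointed out how few unstable examples are known, and they raised the questions of higher dimensions and of the relation between the two notions.

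The general problem behind these examples is to decide which Martin boundaries are stable. The main sufficient condition is due to Ancona \cite{An-87,An-88}: on a Gromov hyperbolic graph, every uniformly irreducible chain of bounded range has the hyperbolic compactification as its $t$-Martin compactification, for all $t>\rho$. This requires no homogeneity of the chain. Accordingly, we let the modifications depend on the site. We call the compactification \emph{stable} if, for some $\eps>0$, it is shared by all sub-stochastic matrices $q$ with finite Green function such that
\begin{equation}\label{eq:modif}
 e^{-\eps}p(x,y)\leq q(x,y)\leq e^{\eps}p(x,y),\qquad \forall x,y\in E.
\end{equation}

\subsubsection*{Contribution}
We show that for random walks on groups, Ancona's condition is also necessary.
\begin{itemize}
\item For every finitely supported irreducible walk on an infinite group and every $t>\rho$, the $t$-Martin compactification is stable if and only if the group is hyperbolic. On all other groups, a generic small killing changes it (Theorem~\ref{thm:groups}).
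\item For symmetric walks, the equivalence remains true when only the conductances are modified (Theorem~\ref{thm:cond}).
\item For a reflected walk with bounded jumps in $\N^d$, stability is possible only if the Martin boundary is a single point (Theorem~\ref{thm:orthant}).
\end{itemize}
On groups, stability in the sense of \eqref{eq:modif} therefore implies that the compactification does not depend on $t>\rho$, and the converse fails (Corollary~\ref{cor:PW}).

Two points about the scope of these results should be kept in mind. First, they concern the compactification, not the abstract homeomorphism type of its boundary. Second, the modifications in \cite{IKR} stay in a finite-dimensional family of piecewise homogeneous walks, so that for their model the instability found there is of a stronger kind than ours. Homogeneous modifications cannot detect hyperbolicity, since on $\Z^d$ they all lead to the sphere of directions when $t>\rho$ \cite{NeSp-66}.

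\subsection{Earlier work on groups and on non-homogeneous chains}

\subsubsection*{Stable and unstable examples}
Independence of the eigenvalue holds on $\Z^d$ \cite[Sec.~25.B]{Wo-00}, on hyperbolic groups, and for symmetric walks on groups that are hyperbolic relative to virtually abelian subgroups, by Dussaule and Gekhtman \cite{DuGe-21}. For a general group, the Martin boundary is known to cover the Floyd boundary \cite{GGPY-21}, but it has rarely been identified. Gou\"ezel \cite{Go-15} showed that unbounded jumps can produce pathological boundaries even on hyperbolic groups. T.~Lyons \cite{Ly-87} and Benjamini \cite{Be-91} constructed non-homogeneous graphs on which a bounded change of conductances destroys the Liouville property. For walks in the quadrant, see also \cite{IR-23}.

\subsubsection*{Converse statements}
That stability should force hyperbolicity is a familiar principle in dynamics; see Sullivan \cite{Su-85} for Kleinian groups. Bonk \cite{Bo-96} characterized hyperbolic spaces by the stability of quasi-geodesics, and Aikawa \cite{Ai-04} characterized classes of Euclidean domains by boundary Harnack principles. We are not aware of an earlier converse to the stability given by Ancona's theorem.

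\subsection{The method}

\subsubsection*{A category argument...}
Our proofs identify no Martin boundary and use no asymptotics of the Green function, which is why they apply to all groups. If many modifications share a compactification, Baire's theorem provides one of them whose Martin kernels are insensitive to remote changes, uniformly in the target point. A change of the chain in one direction then has a bounded effect on the Green function in any other direction.

\subsubsection*{...combined with an exponential estimate}
On the other hand, a small modification can multiply $g(o,y)$ by a factor that is exponential in the distance from $o$ to $y$. The two facts are compatible only if points whose mutual distance is a small multiple of their distance to $o$ lie in the same direction. On a group, we show that this property implies hyperbolicity. The exponential estimate is immediate for killing. It is delicate for conductances, because the first order effect of a change of conductances can vanish.

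\subsubsection*{Open questions}
The critical value $t=\rho$ is covered here only when killing is allowed. For conductances the answer must be different there, since a transient group of polynomial growth has a one-point boundary for all uniformly elliptic conductances, by the Harnack inequality \cite{De-99}. We do not know whether these are the only further stable groups. We also leave open the case of stochastic modifications of a walk with drift on an amenable group, at $t=1$.

\section{The model}\label{sec:model}

\subsection{The main model}
Write $x\sim y$ if $x\neq y$ and $p(x,y)+p(y,x)>0$. Let $\dist$ be the associated graph distance, $B(x,r)$ the closed ball, and $|x|=\dist(o,x)$.

\begin{Assumption}\label{as1}
There exist $n_0\geq1$ and $\alpha>0$ such that, whenever $x\sim y$, one has $p^{(n)}(x,y)\geq\alpha$ for some $n\leq n_0$.
\end{Assumption}

In particular the graph has bounded degree.

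\begin{Assumption}\label{as2}
One has $t>\rho$.
\end{Assumption}

Our main examples satisfy the following stronger form of Assumption~\ref{as1}.

\begin{Assumption}\label{as3}
The state space is an infinite group $\Gamma$ with identity $o$, and $p(x,y)=\mu(x^{-1}y)$, where $\mu$ is a probability measure whose support is finite and generates $\Gamma$ as a semigroup.
\end{Assumption}

\begin{Assumption}\label{as4}
The measure $\mu$ is symmetric.
\end{Assumption}

Under Assumption~\ref{as3} our graph is a Cayley graph of $\Gamma$. We write $\mu_0$ for the smallest non-zero value of $\mu$.

\subsection{Auxiliary models}
An \emph{$\eps$-modification} of $p$ is a sub-stochastic matrix satisfying \eqref{eq:modif}. Under Assumption~\ref{as2}, we always take $\eps$ so small that
\begin{equation}\label{eq:lambda}
 \lambda=e^{\eps}\rho/t<1.
\end{equation}
We use three families of $\eps$-modifications.
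\begin{itemize}
\item \emph{Killing.} The family $\cK_\eps$ consists of the matrices $e^{-\eps\mathbf 1_A(x)}p(x,y)$, for $A\subset E$.
\item \emph{Stochastic modifications.} If $p$ is stochastic, $\cS_\eps$ is the set of its stochastic $\eps$-modifications.
\item \emph{Conductances.} Under Assumptions~\ref{as3} and \ref{as4}, let $\cE$ be the set of edges $\{x,y\}$ with $p(x,y)>0$, loops included. For $\theta\in[-\eps/2,\eps/2]^{\cE}$, set
\begin{equation}\label{eq:cond}
 c_\theta(x,y)=p(x,y)e^{\theta_{\{x,y\}}},\qquad m_\theta(x)=\sum_yc_\theta(x,y),\qquad q_\theta(x,y)=\frac{c_\theta(x,y)}{m_\theta(x)}.
\end{equation}
These matrices form the family $\cC_\eps$. For it we also take $\eps$ so small that
\begin{equation}\label{eq:smalleps}
 e^\eps\leq1+e^{-2\eps}\mu_0^2/t^2.
\end{equation}
\end{itemize}
Each family is parametrized by a product of compact sets, with one coordinate for each site or edge, and we give it the product topology. We call the compactification \emph{stable under killing} if, for some $\eps>0$, all members of $\cK_\eps$ have the same $t$-Martin compactification. Stability under stochastic modifications and under changes of conductances are defined likewise.

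\section{Results}\label{sec:results}

\subsection{Statements}
A metrizable compactification of $E$ will be called \emph{slowly varying} if there exists $\delta\in(0,1)$ such that any two convergent sequences satisfying
\begin{equation}\label{eq:close}
 |y_n|\to\infty\qquad\text{and}\qquad\dist(y_n,y_n')\leq\delta|y_n|
\end{equation}
have the same limit. The one-point compactification and the hyperbolic compactification are slowly varying. The compactification of $\Z^2$ by directions is not.

\begin{thm}[Obstruction to stability]\label{thm:general}
Under Assumptions~\ref{as1} and \ref{as2}, let $\cQ$ be one of the following families:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cK_\eps$;
\item $\cS_\eps$, provided that $p$ is stochastic and that either $t\neq1$ or $g_p(o,y)$ decays exponentially in $|y|$.
\end{enumerate}
Any $t$-Martin compactification that is shared by a non-meagre subset of $\cQ$ is slowly varying.
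\end{thm}

Our main result is the following.

\begin{thm}[Stability characterizes hyperbolic groups]\label{thm:groups}
Under Assumptions~\ref{as2} and \ref{as3}, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ is hyperbolic;
\item the $t$-Martin compactification is stable;
\item it is stable under killing.
\end{enumerate}
If $t\neq1$ or if $\Gamma$ is non-amenable, they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=4]
\item it is stable under stochastic modifications.
\end{enumerate}
If $\Gamma$ is not hyperbolic, the matrices with the same $t$-Martin compactification as $p$ form a meagre subset of $\cK_\eps$, and also of $\cS_\eps$ when $t\neq1$ or $\Gamma$ is non-amenable.
\end{thm}

The implications from (i) to the other properties are Ancona's theorem. The converse implications are new, as is the ``only if'' part of the next statement.

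\begin{thm}[Conductances]\label{thm:cond}
Under Assumptions~\ref{as2}--\ref{as4}, the $t$-Martin compactification is stable under changes of conductances if and only if $\Gamma$ is hyperbolic.
\end{thm}

For a non-amenable group one has $\rho<1$, so that both theorems apply to the classical Martin compactification.

\begin{thm}[Reflected random walks]\label{thm:orthant}
Let $t=1$ and let $p$ be a transient chain on $\N^d$ with bounded jumps. Assume that there exist $n_0$ and $\alpha>0$ such that, for all lattice neighbours $x,y$, one has $p^{(n)}(x,y)\geq\alpha$ for some $n\leq n_0$. If the Martin compactification is stable, then the Martin boundary is a single point.
\end{thm}

\begin{cor}\label{cor:PW}
Under Assumption~\ref{as3}, suppose that the $t$-Martin compactification is stable for one value $t\geq\rho$ at which the Green function is finite. Then $\Gamma$ is hyperbolic, and the $t$-Martin compactification is the same for all $t>\rho$. The last property does not imply stability.
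\end{cor}

In particular, no transient finitely supported irreducible walk on a non-hyperbolic group has a stable Martin compactification.

\subsection{Proofs of Theorem~\ref{thm:orthant} and Corollary~\ref{cor:PW}}
We use Ancona's theorem in the following form \cite[Thm.~27.1]{Wo-00}.
\begin{quote}
(A) If a stochastic matrix $p$ satisfies Assumption~\ref{as1} and its graph is hyperbolic, then for every $t>\rho$ its $t$-Martin compactification is the hyperbolic compactification.
\end{quote}
Both proofs start with the same remark. Suppose that the compactification of $p$ is stable, with constant $\eps$, and let $p'=e^{-\eps/2}p$. Then $p'$ satisfies Assumption~\ref{as2}, and all the $(\eps/4)$-modifications of $p'$ are $\eps$-modifications of $p$ with finite Green function. So $p'$ has the same compactification as $p$, and it is stable under killing.

\begin{proof}[Proof of Theorem~\ref{thm:orthant}]
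Assumption~\ref{as1} holds, and $\dist$ is comparable with the $\ell^1$ distance. By Theorem~\ref{thm:general} applied to $p'$, the Martin compactification of $p$ is slowly varying. Let $b$ bound the $\ell^1$ size of the jumps, and set $A_r=\{z\in\N^d:r\leq\|z\|_1\leq r+b\}$. Two points of $A_r$ are joined, through their coordinatewise maximum, by a lattice path of length $O(r)$ contained in $\{\|z\|_1\geq r\}$. This path can be cut into a bounded number of pieces whose endpoints satisfy \eqref{eq:close}. By compactness, for each $x$ the oscillation of $k_p(x,\cdot)$ on $A_r$ tends to $0$ as $r\to\infty$.

If $\|x\|_1$ and $\|o\|_1$ are less than $r$ and $\|y\|_1>r+b$, all paths from $x$ or $o$ to $y$ visit $A_r$. Decomposing them at their last visit shows that $k_p(x,y)$ is a convex combination of the numbers $k_p(x,z)$, $z\in A_r$. Hence $k_p(x,y)$ has a limit as $y\to\infty$.
\end{proof}

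\begin{proof}[Proof of Corollary~\ref{cor:PW}]
Killing $p'$ at the eigenvalue $t$ amounts to killing $p$ at the eigenvalue $e^{\eps/2}t>\rho$. So $\Gamma$ is hyperbolic by Theorem~\ref{thm:groups}, and (A) gives the independence of $t$. On $\Z^2$, the compactification is the same for all $t>\rho$ \cite[Sec.~25.B]{Wo-00}, and it is unstable by Theorem~\ref{thm:groups}.
\end{proof}

\subsection{Structure of the paper and main ideas of the proofs}
Section~\ref{sec:estimates} collects uniform bounds on the Green functions. Section~\ref{sec:prelim} introduces the three ingredients of Theorem~\ref{thm:general}: \emph{regular} modifications, an estimate for paths avoiding a set, and the \emph{sensitivity} of a family. They are combined in Section~\ref{sec:proof1}. There we take two modifications whose Green functions differ exponentially, and glue them along a level set of a Martin kernel. In Section~\ref{sec:proof2} we prove that a slowly varying Martin compactification excludes long bi-Lipschitz cycles in the Cayley graph, which gives Theorem~\ref{thm:groups}. Sections~\ref{sec:prelim3} and \ref{sec:proof3} establish the sensitivity of $\cC_\eps$, and hence Theorem~\ref{thm:cond}.

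\section{Uniform estimates of the Green functions}\label{sec:estimates}

Assumptions~\ref{as1} and \ref{as2} are in force from now on. The \emph{weight} of a path $\gamma=(z_0,\ldots,z_n)$ under $q$ is $t^{-n}\prod_{i<n}q(z_i,z_{i+1})$. Thus $g_q(x,y)$ is the total weight of the paths from $x$ to $y$.

\begin{lem}\label{lem:rough}
There is $C_0\geq1$ such that every $\eps$-modification $q$ satisfies
\begin{gather}
 1\leq g_q(x,x)\leq C_0,\qquad g_q(x,y)g_q(y,x)\leq C_0e^{-\dist(x,y)/C_0},\label{eq:gap}\\
 |\log g_q(x,y)-\log g_q(x',y')|\leq C_0\bigl(\dist(x,x')+\dist(y,y')\bigr).\label{eq:harnack}
\end{gather}
Each $g_q(x,y)$ is continuous in $q$ for entrywise convergence. For every finite $\Lambda\subset E$ there is $C_\Lambda$ such that, if two $\eps$-modifications $q,q'$ have the same rows outside $\Lambda$, then
\begin{equation}\label{eq:finite}
 g_q(o,y)\leq C_\Lambda\,g_{q'}(o,y),\qquad\forall y\in E.
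\end{equation}
\end{lem}

\begin{proof}
By supermultiplicativity $p^{(n)}(x,x)\leq\rho^n$, so that $q^{(n)}(x,x)t^{-n}\leq\lambda^n$. Concatenating paths gives
\begin{equation*}
 g_q(x,y)g_q(y,x)\leq\sum_{n\geq\dist(x,y)}(n+1)\lambda^n,
\end{equation*}
and \eqref{eq:gap} follows. As matrices, $g_q\geq(q/t)^ng_q$ and $g_q\geq g_q(q/t)^n$. With Assumption~\ref{as1} this gives \eqref{eq:harnack}. Continuity follows from dominated convergence, since $\sum_ne^{\eps n}p^{(n)}(x,y)t^{-n}<\infty$. Finally, $g_q=g_{q'}+t^{-1}g_q(q-q')g_{q'}$. The last product involves finitely many terms $g_q(o,a)g_{q'}(b,y)$, with $a$ and $b$ within distance $1$ of $\Lambda$. By \eqref{eq:gap} and \eqref{eq:harnack}, each is at most a constant times $g_{q'}(o,y)$.
\end{proof}

By \eqref{eq:harnack}, each function $k_q(x,\cdot)$ is bounded above and away from $0$.

\section{Preliminary results to the proof of Theorem~\ref{thm:general}}\label{sec:prelim}

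\subsection{Regular modifications}
Let $(q_\omega)_{\omega\in\Omega}$ be a family of $\eps$-modifications whose entries depend continuously on a point $\omega$ of a compact metric space. We call $\omega_*$, or $q_{\omega_*}$, \emph{regular} if
\begin{equation*}
 \lim_{\omega\to\omega_*}\ \sup_{y\in E}\,|k_{q_\omega}(x,y)-k_{q_{\omega_*}}(x,y)|=0,\qquad\forall x\in E.
\end{equation*}
The following is a version of Baire's classical argument on points of continuity.

\begin{lem}\label{lem:baire}
If all $q_\omega$ with $\omega$ in a non-meagre set $\Omega_0\subset\Omega$ have the same $t$-Martin compactification $\overline E$, then $\Omega_0$ contains a regular point. This applies in particular if $\Omega_0=\Omega$.
\end{lem}

\begin{proof}
Let $(f_i)$ be a dense sequence in the separable space $C(\overline E)$. By Lemma~\ref{lem:rough}, the sets
\begin{equation*}
 \Omega(x,i,j)=\bigl\{\omega\in\Omega:\ |k_{q_\omega}(x,y)-f_i(y)|\leq1/j\ \text{ for all }y\in E\bigr\}
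\end{equation*}
are closed, so their boundaries are nowhere dense. Choose $\omega_*\in\Omega_0$ outside these countably many boundaries. Fix $x$ and $j$. Since $k_{q_{\omega_*}}(x,\cdot)$ extends continuously to $\overline E$, the point $\omega_*$ belongs to some $\Omega(x,i,j)$, hence to its interior. On this neighbourhood of $\omega_*$, the supremum in the definition of regularity is at most $2/j$.
\end{proof}

\subsection{Paths avoiding a set}
For $A\subset E$, let $g_q^A(x,y)$ be the total weight of the paths from $x$ to $y$ having no vertex in $A$.

\begin{lem}\label{lem:avoid}
Let $0<b<a$. If $g_q(x',z)\geq a\,g_q(x,z)$ for all $z\in A$, and $g_q(x',y)\leq b\,g_q(x,y)$, then
\begin{equation*}
 g_q^A(x,y)\geq(1-b/a)\,g_q(x,y).
\end{equation*}
\end{lem}

\begin{proof}
For $z\in A$, let $\ell(z)$ be the total weight of the paths from $z$ to $y$ that do not return to $A$. Decomposing at the last visit to $A$, we have $g_q(\cdot,y)=g_q^A(\cdot,y)+\sum_{z\in A}g_q(\cdot,z)\ell(z)$. Therefore
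\begin{equation*}
 b\,g_q(x,y)\geq g_q(x',y)\geq a\sum_{z\in A}g_q(x,z)\ell(z)=a\bigl(g_q(x,y)-g_q^A(x,y)\bigr).\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:hybrid}
Let $\cQ$ be $\cK_\eps$, $\cS_\eps$ or $\cC_\eps$. Given $q_0,q_1\in\cQ$ and $A\subset E$, there is $\widetilde q\in\cQ$, each coordinate of which equals the corresponding coordinate of $q_0$ or of $q_1$, such that
\begin{equation}\label{eq:hybrid}
 g^A_{\widetilde q}\leq g_{q_0}\qquad\text{and}\qquad g_{q_1}^{E\setminus A}\leq g_{\widetilde q}.
\end{equation}
\end{lem}

\begin{proof}
For $\cK_\eps$ and $\cS_\eps$, take the rows of $q_1$ on $A$ and those of $q_0$ elsewhere. Then \eqref{eq:hybrid} is clear.

For $\cC_\eps$, take the conductances of $q_1$ on the edges meeting $A$ and those of $q_0$ elsewhere. The rows of $\widetilde q$ and $q_1$ agree on $A$, which gives the second inequality. For the first, let $\gamma=(z_0,\ldots,z_n)$ avoid $A$. Let $j$ be the number of indices $i<n$ for which $z_i$ has a neighbour in $A$, and fix such a neighbour $a(z_i)$. Only at these indices can $\widetilde q(z_i,z_{i+1})$ differ from $q_0(z_i,z_{i+1})$, and then by a factor at most $e^\eps$. So the $\widetilde q$-weight of $\gamma$ is at most $e^{\eps j}$ times its $q_0$-weight.

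Now insert the loop $(z_i,a(z_i),z_i)$ into $\gamma$ at an arbitrary subset of these $j$ indices. The total $q_0$-weight of the resulting paths is at least $(1+e^{-2\eps}\mu_0^2/t^2)^j$ times that of $\gamma$. By \eqref{eq:smalleps}, this is at least the $\widetilde q$-weight of $\gamma$. Both $\gamma$ and the subset can be recovered from the new path, by looking at its visits to $A$. Summing over $\gamma$ gives the first inequality.
\end{proof}

\subsection{Sensitivity}
We call a family $\cQ$ \emph{sensitive} if there is $\kappa>0$ such that, for every $y$ with $|y|$ large enough, there exist $q_0,q_1\in\cQ$ satisfying
\begin{equation}\label{eq:sens}
 g_{q_1}(o,y)\geq e^{\kappa|y|}g_{q_0}(o,y).
\end{equation}

\begin{lem}\label{lem:sens}
The families in Theorem~\ref{thm:general} are sensitive.
\end{lem}

\begin{proof}
For $\cK_\eps$, take $q_1=p$ and $q_0=e^{-\eps}p$. Every path from $o$ to $y$ has at least $|y|$ steps, so \eqref{eq:sens} holds with $\kappa=\eps$.

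For $\cS_\eps$, take $q_0=p$. Let $v=g_p(\cdot,y)$, and define the Doob transform
\begin{equation*}
 \widehat p(z,z')=\frac{p(z,z')v(z')}{t\,v(z)}\quad\text{for }z\neq y,\qquad\widehat p(y,\cdot)=p(y,\cdot).
\end{equation*}
This matrix is stochastic, and $\widehat p/p$ is bounded by \eqref{eq:harnack}. So $q_1=(1-a)p+a\widehat p$ belongs to $\cS_\eps$, for some $a\in(0,1)$ that does not depend on $y$. By the inequality between arithmetic and geometric means, $q_1\geq p^{1-a}\widehat p^{\,a}$ entrywise.

Let $F_q=g_q(o,y)/g_q(y,y)$ be the weight of the paths from $o$ that end at their first visit to $y$. For such a path $\gamma$ with $n$ steps, write $q(\gamma)$ for the product of its transition probabilities. Then $\widehat p(\gamma)=p(\gamma)t^{-n}/F_p$. This defines a probability measure, with expectation $\widehat\E$, under which $n$ is integrable because $t>\rho$. Jensen's inequality gives
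\begin{equation}\label{eq:jensen}
 \log\frac{F_{q_1}}{F_p}=\log\widehat\E\,\frac{q_1(\gamma)}{p(\gamma)}\geq aH,\qquad\text{where }H=\widehat\E\log\frac{\widehat p(\gamma)}{p(\gamma)}.
\end{equation}
In view of \eqref{eq:gap}, it suffices to show that $H$ grows linearly in $|y|$. If $t=1$, then $H=-\log F_p$, and this holds by hypothesis.

Suppose $t\neq1$. By the chain rule, $H$ is the expected sum, along $\gamma$, of the non-negative relative entropies of $\widehat p(z_i,\cdot)$ with respect to $p(z_i,\cdot)$. By Assumption~\ref{as1}, there are $l\geq1$ and $\beta>0$ such that $p^{(l)}(z,z)\geq\beta$ for all $z$. Consider the first $\lfloor|y|/l\rfloor$ blocks of $l$ steps, which do not use the row $y$. If such a block starts at $z$, it also ends at $z$ with probability $p^{(l)}(z,z)$ under $p$, and with probability $t^{-l}p^{(l)}(z,z)$ under $\widehat p$. By Pinsker's inequality, each block contributes at least $2\beta^2(t^{-l}-1)^2$ to $H$.
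\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof1}

The theorem follows from Lemmas~\ref{lem:baire} and \ref{lem:sens} and from the next proposition, which will also serve for conductances.

\begin{prop}\label{prop:key}
Let $\cQ$ be $\cK_\eps$, $\cS_\eps$ or $\cC_\eps$. If $\cQ$ is sensitive and $q_*\in\cQ$ is regular, then the $t$-Martin compactification of $q_*$ is slowly varying.
\end{prop}

\begin{proof}
Let $\kappa$ be as in \eqref{eq:sens}, and fix $\delta\in(0,1)$ with $4C_0\delta<\kappa$. Suppose that two sequences satisfying \eqref{eq:close} converge to different boundary points. Then, for some $x$, the function $\varphi=k_{q_*}(x,\cdot)$ has different positive limits along them. Rename the sequences $y_n^-$ and $y_n^+$, so that
\begin{equation*}
 \varphi(y_n^-)\to M-4\eta,\qquad\varphi(y_n^+)\to M+4\eta,\qquad\text{with }0<4\eta<M.
\end{equation*}
We keep the notation $r_n=|y_n|$, and we set $A=\{z\in E:\varphi(z)>M\}$. Below, $C$ denotes constants that do not depend on $n$.

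\medskip

\textit{Step 1: freezing finitely many coordinates.} Since $q_*$ is regular, there is a finite set of coordinates with the following property. If $\cQ_*$ is the set of $q\in\cQ$ that agree with $q_*$ on these coordinates, then $|k_q(x,\cdot)-\varphi|\leq\eta$ on $E$ for all $q\in\cQ_*$. For large $n$ and all $q\in\cQ_*$, it follows that
\begin{align*}
 &k_q(x,\cdot)\geq M-\eta\ \text{ on }A, &&k_q(x,y_n^-)\leq M-2\eta,\\
 &k_q(x,\cdot)\leq M+\eta\ \text{ on }E\setminus A, &&k_q(x,y_n^+)\geq M+2\eta.
\end{align*}
Apply Lemma~\ref{lem:avoid} to the first line, with starting point $o$ and $x'=x$. Apply it to the second line with starting point $x$, with $x'=o$ and with the set $E\setminus A$. We obtain
\begin{equation}\label{eq:twoavoid}
 g_q(o,y_n^-)\leq C\,g_q^A(o,y_n^-)\qquad\text{and}\qquad g_q(x,y_n^+)\leq C\,g_q^{E\setminus A}(x,y_n^+),
\end{equation}
for all $q\in\cQ_*$.

\medskip

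\textit{Step 2: an exponential lower bound.} Take $q_0$ and $q_1$ satisfying \eqref{eq:sens} at $y_n$, and replace their frozen coordinates by those of $q_*$. This changes a fixed finite set of rows. By \eqref{eq:finite} and \eqref{eq:harnack}, the new matrices $q_0,q_1\in\cQ_*$ satisfy
\begin{equation}\label{eq:lower}
 g_{q_1}(o,y_n^-)\geq C^{-1}e^{(\kappa-2C_0\delta)r_n}g_{q_0}(o,y_n^-).
\end{equation}

\medskip

\textit{Step 3: an upper bound.} Let $\widetilde q$ be given by Lemma~\ref{lem:hybrid}. It belongs to $\cQ_*$. Combining \eqref{eq:twoavoid} with \eqref{eq:hybrid}, we get
\begin{equation*}
 g_{q_1}(x,y_n^+)\leq C\,g_{\widetilde q}(x,y_n^+)\qquad\text{and}\qquad g_{\widetilde q}(o,y_n^-)\leq C\,g_{q_0}(o,y_n^-).
\end{equation*}
By \eqref{eq:harnack}, passing from $(o,y_n^-)$ to $(x,y_n^+)$, or back, costs a factor at most $Ce^{C_0\delta r_n}$. Hence
\begin{equation*}
 g_{q_1}(o,y_n^-)\leq Ce^{2C_0\delta r_n}g_{q_0}(o,y_n^-).
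\end{equation*}
As $4C_0\delta<\kappa$, this contradicts \eqref{eq:lower} for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:groups}}\label{sec:proof2}

We use the following characterization, due to Hume and Mackay \cite[Prop.~5.1]{HuMa-20}: a connected graph that is not hyperbolic contains arbitrarily long $18$-bi-Lipschitz cycles. In other words, for arbitrarily large $N$ there is a closed path $(z_i)_{i\in\Z/N\Z}$ such that
\begin{equation}\label{eq:cycle}
 \dist(z_i,z_j)\geq|i-j|_N/18,
\end{equation}
where $|\cdot|_N$ is the cyclic distance.

\begin{prop}\label{prop:hyp}
Under Assumptions~\ref{as2} and \ref{as3}, if the $t$-Martin compactification of $p$ is slowly varying, then $\Gamma$ is hyperbolic.
\end{prop}

\begin{proof}
Consider the cross-ratio
\begin{equation*}
 [x,x';y,y']=\log\frac{g_p(x',y)\,g_p(x,y')}{g_p(x,y)\,g_p(x',y')},
\end{equation*}
which is familiar from the strong Ancona inequalities \cite{GoLa-13}. It is invariant under left translations, and additive along paths in each of the two pairs of variables. Moreover,
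\begin{equation*}
 [o,s;y,y']=\log k_p(s,y)-\log k_p(s,y').
\end{equation*}
The functions $\log k_p(s,\cdot)$, for $s\sim o$, are continuous on the compactification. By slow variation, compactness and invariance, there is a function $\omega(R)\to0$ such that
\begin{equation}\label{eq:omega}
 |[x,x';y,y']|\leq\omega(R)\quad\text{if } x\sim x',\ \dist(x,y)\geq R\text{ and }\dist(y,y')\leq\delta R.
\end{equation}

Suppose that $\Gamma$ is not hyperbolic, and consider cycles as in \eqref{eq:cycle} with $N\to\infty$. Fix $\beta\in(0,1/8)$, and set $n=\lfloor N/2\rfloor$ and $j=\lfloor\beta N\rfloor$. The two arcs $(z_0,\ldots,z_n)$ and $(z_{n+j},\ldots,z_{N-j})$ are at distance at least $R=j/18$ from each other. Cut the first arc into single edges, and the second into pieces of length at most $\delta R$. The number of these pieces can be taken bounded as $N\to\infty$. Summing \eqref{eq:omega} gives
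\begin{equation*}
 [z_0,z_n;z_{n+j},z_{N-j}]=o(N).
\end{equation*}
By \eqref{eq:harnack}, this cross-ratio differs from $[z_0,z_n;z_n,z_0]$ by at most $4C_0j$. On the other hand, \eqref{eq:gap} and \eqref{eq:cycle} yield
\begin{equation*}
 [z_0,z_n;z_n,z_0]=\log\frac{g_p(o,o)^2}{g_p(z_0,z_n)g_p(z_n,z_0)}\geq\frac{n}{18C_0}-\log C_0.
\end{equation*}
Dividing by $N$ and letting $N\to\infty$, we get $1/(36C_0)\leq4C_0\beta$. This is false for small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Suppose that $\Gamma$ is hyperbolic, and let $q$ be an $\eps$-modification. Any pointwise limit $h$ of $k_q(\cdot,y_n)$, with $|y_n|\to\infty$, is positive and satisfies $qh=th$. The matrix $q(x,y)h(y)/(th(x))$ is stochastic and has the same graph as $p$. It satisfies Assumption~\ref{as1} by \eqref{eq:harnack}, and its spectral radius is at most $\lambda<1$. Its $1$-Martin compactification is the $t$-Martin compactification of $q$. By (A), this is the hyperbolic compactification. So (i) implies (ii), which implies (iii) and (iv).

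Suppose now that $\Gamma$ is not hyperbolic. By Proposition~\ref{prop:hyp}, the compactification of $p$ is not slowly varying. By Theorem~\ref{thm:general}, it is shared only by a meagre subset of $\cK_\eps$, and (iii) fails. The same argument applies to $\cS_\eps$ if $t\neq1$.

If $t=1$ and $\Gamma$ is non-amenable, it remains to check that $g_p(o,y)$ decays exponentially. Let $\bar p=(I+p)/2$. The product of $\bar p$ with its transpose is an irreducible symmetric walk on $\Gamma$. By Kesten's theorem \cite{Ke-59}, the norm of $\bar p$ on $\ell^2(\Gamma)$ is therefore less than $1$. Hence $2g_p(o,y)=g_{\bar p}(o,y)\leq\sum_{n\geq|y|}\|\bar p\|^n$, as required.
\end{proof}

\section{Preliminary results to the proof of Theorem~\ref{thm:cond}}\label{sec:prelim3}

Assumptions~\ref{as2}--\ref{as4} are in force in this section and the next.

\subsection{The symmetric Green function}
With the notation \eqref{eq:cond}, let $L_\theta=tm_\theta-c_\theta$, where $m_\theta$ is viewed as a diagonal matrix. The operator $q_\theta$ is self-adjoint on $\ell^2(m_\theta)$, with norm at most $e^\eps\rho$. So $L_\theta$ and its inverse $G_\theta$ are bounded and positive definite on $\ell^2(\Gamma)$, uniformly in $\theta$. We have
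\begin{equation*}
 g_{q_\theta}(x,y)=t\,G_\theta(x,y)\,m_\theta(y).
\end{equation*}
Thus $G_\theta$ defines the same Martin kernels as $g_{q_\theta}$, and it satisfies \eqref{eq:harnack} with another constant. By symmetry and \eqref{eq:gap}, it decays exponentially in $\dist(x,y)$, uniformly in $\theta$. We also have the resolvent identity
\begin{equation}\label{eq:resolvent}
 G_\theta=G_{\theta'}+G_\theta(L_{\theta'}-L_\theta)G_{\theta'}.
\end{equation}

Given a target $y$, set $u_\theta=G_\theta(o,\cdot)$ and $v_\theta=G_\theta(\cdot,y)$. The number $G_\theta(o,y)$ is the sum, over the paths $\gamma=(z_0,\ldots,z_n)$ from $o$ to $y$, of
\begin{equation}\label{eq:w}
 w_\theta(\gamma)=\frac{\prod_{i=0}^{n-1}c_\theta(z_i,z_{i+1})}{\prod_{i=0}^nt\,m_\theta(z_i)}.
\end{equation}
Let $\P_\theta$ be the probability measure on these paths proportional to $w_\theta$. Let $N_z$ be the number of visits to $z$, and $N=\sum_zN_z=n+1$. Then
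\begin{equation}\label{eq:visits}
 G_\theta(o,y)\,\E_\theta N_z=t\,m_\theta(z)u_\theta(z)v_\theta(z),\qquad|y|+1\leq\E_\theta N\leq C(|y|+1).
\end{equation}
Only the upper bound needs comment. By Jensen's inequality and the bound $p^{(n)}(o,y)\leq\rho^n$,
\begin{equation*}
 \lambda^{-\E_\theta n/2}\leq\E_\theta\lambda^{-n/2}\leq\frac{\sum_{l\geq0}\lambda^{l/2}}{g_{q_\theta}(o,y)},
\end{equation*}
and the right-hand side is at most $Ce^{C_0|y|}$ by \eqref{eq:gap} and \eqref{eq:harnack}.

For an edge $e=\{a,b\}$ with $a\neq b$, we have $\partial L_\theta/\partial\theta_e=c_\theta(e)M_e$. Here $M_e$ is supported on $\{a,b\}^2$, where it equals $\left(\begin{smallmatrix}t&-1\\-1&t\end{smallmatrix}\right)$. Writing $\partial_e$ for $\partial/\partial\theta_e$, we deduce that
\begin{equation}\label{eq:deriv}
 \partial_eG_\theta(o,y)=-c_\theta(e)\langle u_\theta,M_ev_\theta\rangle.
\end{equation}
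For $t=1$, the scalar product is $(u_\theta(a)-u_\theta(b))(v_\theta(a)-v_\theta(b))$. So changing the conductances has no effect in a region where $u_\theta$ or $v_\theta$ is constant. The next subsection deals with this difficulty.

\subsection{The case $t=1$: the Green function is nowhere flat}
In this subsection $t=1$. Then $\rho<1$, so $\Gamma$ is non-amenable \cite{Ke-59}. We use the classical fact that the walk then has a non-constant bounded harmonic function \cite{KaVe-83}. We write $\Ent(\cdot\,|\,\cdot)$ for relative entropy.

\begin{lem}\label{lem:flat}
Suppose that $t=1$ and that all members of $\cC_\eps$ have the same Martin compactification. Then there exist $r\geq1$ and $\eta\in(0,1)$ such that, for all $y,z\in\Gamma$, the ball $B(z,r)$ contains neighbours $a,b$ with
\begin{equation*}
 |G_0(b,y)/G_0(a,y)-1|\geq3\eta.
\end{equation*}
\end{lem}

\begin{proof}
Otherwise, translating $z$ to $o$, we find points $y_n$ such that $k_p(\cdot,y_n)\to1$ pointwise. Necessarily $|y_n|\to\infty$. We shall construct a compact subfamily of $\cC_\eps$ without regular points, in contradiction with Lemma~\ref{lem:baire}.

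\medskip

\textit{Step 1: the subfamily.} Let $(X_i)$ be the walk with matrix $p$, and $\mathbf P_x$ its law starting from $x$. Choose a shift-invariant event of probability strictly between $0$ and $1$, and let $h(x)$ be its probability under $\mathbf P_x$. The function $h$ is harmonic, and $h(X_i)$ converges almost surely to the indicator of the event. Choose $x_1$ with $h(x_1)\neq h(o)$, and $\beta\in(0,1)$ with $(1+\beta)^2\leq e^{\eps/2}$.

For an integer $R\geq2$, let $\Psi_R$ be the compact set of functions $\psi:\N\to[0,1]$ that vanish on $\{0,\ldots,R\}$ and satisfy $|\psi(l+1)-\psi(l)|\leq1/l$ for $l\geq1$. To $\psi\in\Psi_R$ we attach
\begin{equation*}
 f(z)=1+\beta\psi(|z|)h(z)\qquad\text{and}\qquad c(z,z')=p(z,z')f(z)f(z').
\end{equation*}
These conductances define $q_\psi\in\cC_\eps$, namely $q_\psi(z,z')=p(z,z')f(z')/(pf)(z)$. Let $\mathbf P^\psi_x$ be the law of the corresponding chain.

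\medskip

\textit{Step 2: the law of the walk hardly changes.} Since $f\geq1$,
\begin{align*}
 \Ent\bigl(p(z,\cdot)\,|\,q_\psi(z,\cdot)\bigr)&=\log(pf)(z)-(p\log f)(z)\leq\sum_{z'}p(z,z')(f(z')-f(z))^2\\
 &\leq C\,\mathbf 1_{|z|\geq R}\Bigl(\sum_{z'}p(z,z')(h(z')-h(z))^2+|z|^{-2}\Bigr).
\end{align*}
By the chain rule, $\Ent(\mathbf P_x\,|\,\mathbf P_x^\psi)$ is the sum over $z$ of the left-hand side, weighted by $g_p(x,z)$. Since $h(X_i)$ is a martingale with values in $[0,1]$,
\begin{equation*}
 \sum_{z,z'}g_p(x,z)p(z,z')(h(z')-h(z))^2\leq1.
\end{equation*}
Moreover $\mathbf P_x(|X_i|\leq l)\leq\min\{1,|B(o,l)|\rho^i\}$, which gives $\sum_{|z|\leq l}g_p(x,z)\leq Cl$ for $l\geq1$. Summing over dyadic shells, we get $\sum_{|z|\geq R}g_p(x,z)|z|^{-2}\leq C/R$. By Pinsker's inequality, for $x\in\{o,x_1\}$ and $\psi\in\Psi_R$, the total variation distance between $\mathbf P_x$ and $\mathbf P_x^\psi$ is therefore at most some $\tau_R$, where $\tau_R\to0$ as $R\to\infty$.

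\medskip

\textit{Step 3: two possible limits.} Suppose that $\psi$ is eventually equal to $j\in\{0,1\}$. Let $\theta$ be the parameter of $q_\psi$, and let $\theta'$ be that of the conductances $p(z,z')f_j(z)f_j(z')$, where $f_j=1+j\beta h$. Then $\theta$ and $\theta'$ differ on finitely many edges. Since $f_j$ is harmonic, $L_{\theta'}=f_jL_0f_j$, so that
\begin{equation*}
 G_{\theta'}(x,y)=\frac{G_0(x,y)}{f_j(x)f_j(y)}.
\end{equation*}
With $a_n=G_0(o,y_n)/f_j(y_n)$, we obtain $G_{\theta'}(\cdot,y_n)/a_n\to1/f_j$. By \eqref{eq:resolvent}, $G_\theta(\cdot,y_n)/a_n$ then converges to
\begin{equation*}
 H=1/f_j+G_\theta(L_{\theta'}-L_\theta)(1/f_j).
\end{equation*}
This function is bounded and $q_\psi$-harmonic, and $H-1/f_j$ tends to $0$ at infinity. So $H(x)=\lim_i\mathbf E_x^\psi[1/f_j(X_i)]$. Under $\mathbf P_x$, the corresponding limit is $1-j\beta h(x)/(1+\beta)$. By Step 2,
\begin{equation*}
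 \Bigl|H(x)-1+\frac{j\beta h(x)}{1+\beta}\Bigr|\leq\tau_R,\qquad x\in\{o,x_1\}.
\end{equation*}
Since $k_{q_\psi}(x_1,y_n)\to H(x_1)/H(o)$ and $h(x_1)\neq h(o)$, we can fix $R$ and $\eta_0>0$ such that any limit obtained with $j=0$ differs by at least $\eta_0$ from any limit obtained with $j=1$.

As $\sum1/l$ diverges, the functions eventually equal to $0$ and those eventually equal to $1$ are both dense in $\Psi_R$. So no point of $\Psi_R$ is regular.
\end{proof}

Let $r$ and $\eta$ be as in Lemma~\ref{lem:flat}. Given $y$ and $\theta$, we say that a site $z$ is \emph{good} if each of the functions $f=u_\theta$ and $f=v_\theta$ satisfies $|f(b)/f(a)-1|\geq\eta$ for some neighbours $a,b\in B(z,r)$, which may depend on $f$. Put $\Theta_s=[-s,s]^{\cE}$.

\begin{lem}\label{lem:good}
Under the hypotheses of Lemma~\ref{lem:flat}, there is $s\in(0,\eps/4]$ such that, for all $y$ and all $\theta\in\Theta_s$,
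\begin{equation}\label{eq:good}
 \sum_{z\textup{ good}}\E_\theta N_z\geq\tfrac12\,\E_\theta N.
\end{equation}
\end{lem}

\begin{proof}
The constants $C$ in this proof do not depend on $s$. By \eqref{eq:w}, $|\log(w_\theta/w_0)|\leq2sN$. Jensen's inequality then gives $\log(G_\theta(o,y)/G_0(o,y))\geq-2s\E_0N$. With \eqref{eq:visits}, we deduce that
\begin{equation*}
 \Ent(\P_\theta\,|\,\P_0)\leq2s(\E_\theta N+\E_0N)\leq Cs\,\E_\theta N.
\end{equation*}
The measure $\P_\theta$ is the law of the Markov chain with transitions
\begin{equation*}
 \pi_\theta(a,b)=q_\theta(a,b)v_\theta(b)/v_\theta(a),
\end{equation*}
which stops at $y$ with the remaining probability. By the chain rule and Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
 \sum_a\E_\theta N_a\,\max_b\bigl(\pi_\theta(a,b)-\pi_0(a,b)\bigr)^2\leq Cs\,\E_\theta N.
\end{equation}
Suppose that $v_\theta$ violates the condition defining goodness at $z$. Take $a,b\in B(z,r)$ as in Lemma~\ref{lem:flat}. Then the ratios $v_\theta(b)/v_\theta(a)$ and $v_0(b)/v_0(a)$ differ by at least $2\eta$, and the first is at most $2$. Since $e^{-2s}\leq q_\theta/p\leq e^{2s}$, we have $|\pi_\theta(a,b)-\pi_0(a,b)|\geq\mu_0\eta$ if $s$ is small.

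By \eqref{eq:harnack} and \eqref{eq:visits}, $\E_\theta N_z\leq C\,\E_\theta N_a$. Each $a$ arises from at most $|B(o,r)|$ sites $z$. So \eqref{eq:pinsker} bounds the sum of $\E_\theta N_z$ over these sites by $Cs\,\E_\theta N$. Reversing the paths exchanges $u_\theta$ and $v_\theta$, and gives the same bound for the sites at which $u_\theta$ violates the condition. It remains to take $s$ small.
\end{proof}

\subsection{Resampling the conductances near a site}
If $t=1$, we keep the hypotheses of Lemma~\ref{lem:flat}, we fix $s$ as in Lemma~\ref{lem:good}, and we set $B_z=B(z,r)$. If $t\neq1$, we set $s=\eps/4$, we declare all sites good, and we let $B_z=\{z,z\sigma_0\}$ for a fixed neighbour $\sigma_0$ of $o$. In both cases \eqref{eq:good} holds. Let $F_z$ be the set of edges, other than loops, with both ends in $B_z$.

The next lemma is a local modification argument, in the spirit of those used in first-passage percolation \cite{BeKe-93}.

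\begin{lem}\label{lem:resample}
There is $\kappa_1>0$ with the following property. Let $y\in\Gamma$, let $\theta\in\Theta_s$, and let $z$ be good. Let $\theta'$ agree with $\theta$ outside $F_z$, and let its coordinates in $F_z$ be uniformly distributed on $[-s,s]^{F_z}$. Then the mean value of
\begin{equation*}
 \sum_{e\in F_z}|\partial_eG_{\theta'}(o,y)|
\end{equation*}
is at least $\kappa_1u_\theta(z)v_\theta(z)$.
\end{lem}

\begin{proof}
\textit{Step 1: reduction to finite matrices.} Write $B=B_z$ and $F=F_z$. Let $W$ be the restriction of $G_\theta$ to $B\times B$. Let $u$ and $v$ be the restrictions to $B$ of $u_\theta/u_\theta(z)$ and $v_\theta/v_\theta(z)$. By \eqref{eq:resolvent}, the restriction of $G_{\theta'}$ to $B\times B$ is
\begin{equation*}
 W'=\Bigl(W^{-1}+\sum_{e\in F}\bigl(c_{\theta'}(e)-c_\theta(e)\bigr)M_e\Bigr)^{-1},
\end{equation*}
and those of $u_{\theta'}/u_\theta(z)$ and $v_{\theta'}/v_\theta(z)$ are $u'=W'W^{-1}u$ and $v'=W'W^{-1}v$. By \eqref{eq:deriv}, for $e\in F$,
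\begin{equation}\label{eq:local}
 \frac{\partial_eG_{\theta'}(o,y)}{u_\theta(z)v_\theta(z)}=-c_{\theta'}(e)\langle u',M_ev'\rangle=\partial_e\langle W^{-1}u,W'W^{-1}v\rangle.
\end{equation}
The matrices $W$ and $W'$ are uniformly bounded and uniformly positive definite. The entries of $u$ and $v$ are bounded above and away from $0$, by \eqref{eq:harnack}.

Suppose that the lemma is false. Identify all the sets $B_z$ by translation, and take a limit of counterexamples. We obtain data $(W,u,v,\theta|_F)$ for which \eqref{eq:local} vanishes for all $e\in F$ and all $\theta'\in[-s,s]^F$. The entries of $W'$, $u'$ and $v'$ are real-analytic functions on this cube.

\medskip

\textit{Step 2: the case $t\neq1$.} Here $F$ consists of one edge $e$, and the $2\times2$ matrix $M_e$ is invertible. The rational function
\begin{equation*}
 \zeta\mapsto\bigl\langle W^{-1}u,(W^{-1}+\zeta M_e)^{-1}W^{-1}v\bigr\rangle
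\end{equation*}
is constant on an interval and tends to $0$ at infinity. So it vanishes at $\zeta=0$, that is, $\langle u,W^{-1}v\rangle=0$. However, the decomposition at the last visit to $B$ shows that $W^{-1}v$ has non-negative entries, and this property passes to the limit. Since $W^{-1}v\neq0$ and $u$ has positive entries, we have a contradiction.

\medskip

\textit{Step 3: the case $t=1$.} For an edge $e=\{a,b\}$ we have $M_e=\chi_e\chi_e^{\mathsf T}$, where $\chi_e=\mathbf 1_a-\mathbf 1_b$. We first show that, for distinct adjacent edges $e=\{a,b\}$ and $e'=\{a,a'\}$,
\begin{equation}\label{eq:transfer}
 |\langle\chi_e,G_{\theta'}\chi_{e'}\rangle|\geq\kappa_2>0,
\end{equation}
uniformly in $\theta'$. Let $\phi(x)=G_{\theta'}(x,a)/G_{\theta'}(a,a)$ be the probability of hitting $a$ from $x$. Keeping only the paths through $a$, we have $G_{\theta'}(a',b)\geq\phi(a')G_{\theta'}(a,b)$. Therefore
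\begin{equation*}
 G_{\theta'}(a,a)-G_{\theta'}(a,b)-G_{\theta'}(a',a)+G_{\theta'}(a',b)\geq G_{\theta'}(a,a)(1-\phi(a'))(1-\phi(b)).
\end{equation*}
Every vertex of an infinite Cayley graph lies on a bi-infinite geodesic. So from each neighbour of $a$ there starts a geodesic ray that avoids $a$. By the uniform exponential decay of $G_{\theta'}$, a bounded number of steps along this ray leads to a point where $\phi\leq1/2$. Hence $1-\phi(a')$ and $1-\phi(b)$ are bounded away from $0$, which proves \eqref{eq:transfer}. This bound passes to the limiting matrices $W'$.

Now fix $e\in F$. By Step 1, the product of the analytic functions $\langle\chi_e,u'\rangle$ and $\langle\chi_e,v'\rangle$ vanishes on the cube. So one of them vanishes identically, say the first. For $e'\in F$ adjacent to $e$, differentiation gives
\begin{equation*}
 0=\partial_{e'}\langle\chi_e,u'\rangle=-c_{\theta'}(e')\langle\chi_e,W'\chi_{e'}\rangle\langle\chi_{e'},u'\rangle.
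\end{equation*}
By \eqref{eq:transfer}, $\langle\chi_{e'},u'\rangle$ also vanishes identically. The ball $B$ is connected, so $u'$ is constant on $B$ for every $\theta'$. Taking $\theta'=\theta$, we find that $u$ is constant. This is impossible, because the condition of goodness passes to the limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:cond}}\label{sec:proof3}

If $\Gamma$ is hyperbolic, the compactification is stable by Theorem~\ref{thm:groups}. Conversely, suppose that all members of $\cC_\eps$ have the same $t$-Martin compactification. We first prove that $\cC_\eps$ is sensitive. Fix a target $y$.

\medskip

\textit{Step 1: a point with a large gradient.} Integrate the inequality of Lemma~\ref{lem:resample} against the uniform product measure $d\theta$ on $\Theta_s$, which is invariant under resampling. For each $z$ we get
\begin{equation*}
 \int\sum_{e\in F_z}|\partial_eG_\theta(o,y)|\,d\theta\geq\kappa_1\int\mathbf 1_{\{z\text{ good}\}}u_\theta(z)v_\theta(z)\,d\theta.
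\end{equation*}
Each edge belongs to a bounded number of sets $F_z$. Summing over $z$ and using \eqref{eq:visits} and \eqref{eq:good}, we obtain
\begin{equation*}
 \int\sum_{e\in\cE}|\partial_eG_\theta(o,y)|\,d\theta\geq\kappa_3\int G_\theta(o,y)\,\E_\theta N\,d\theta,
\end{equation*}
where $\kappa_3>0$ does not depend on $y$. The right-hand side is finite. So there exists $\theta\in\Theta_s$ such that
\begin{equation}\label{eq:gradient}
 \sum_{e\in\cE}|\partial_e\log G_\theta(o,y)|\geq\kappa_3\,\E_\theta N.
\end{equation}

\medskip

\textit{Step 2: from the gradient to an exponential gain.} Let $\sigma_e$ be the sign of $\partial_e\log G_\theta(o,y)$, and let $\zeta=\min\{\kappa_3,s\}$. Then $q_{\theta+\zeta\sigma}\in\cC_\eps$. In the direction $\sigma$, each $\log c_\theta(a,b)$ is affine. The second derivative of $\log m_\theta(z)$ in this direction is the variance of a random variable with values in $[-1,1]$. By \eqref{eq:w}, every path therefore satisfies
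\begin{equation*}
 \log\frac{w_{\theta+\zeta\sigma}(\gamma)}{w_\theta(\gamma)}\geq\zeta\sum_e\sigma_e\,\partial_e\log w_\theta(\gamma)-\frac{\zeta^2}{2}N.
\end{equation*}
We have $\sum_e|\partial_e\log w_\theta|\leq2N$ and $\E_\theta[\partial_e\log w_\theta]=\partial_e\log G_\theta(o,y)$. Jensen's inequality and \eqref{eq:gradient} then give
\begin{equation*}
 \log\frac{G_{\theta+\zeta\sigma}(o,y)}{G_\theta(o,y)}=\log\E_\theta\frac{w_{\theta+\zeta\sigma}}{w_\theta}\geq\Bigl(\zeta\kappa_3-\frac{\zeta^2}2\Bigr)\E_\theta N\geq\frac{\zeta\kappa_3}2|y|.
\end{equation*}
Since $g_{q_\theta}/G_\theta$ is bounded above and away from $0$, the family $\cC_\eps$ is sensitive.

\medskip

\textit{Step 3: conclusion.} By Lemma~\ref{lem:baire}, $\cC_\eps$ contains a regular matrix. By Proposition~\ref{prop:key}, its $t$-Martin compactification is slowly varying. This compactification is also that of $p$, so $\Gamma$ is hyperbolic by Proposition~\ref{prop:hyp}.\qed

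\section{Glossary of the Green functions and families}

\begin{center}
\begin{tabular}{lll}
$g_q$, $k_q$ & Green function and Martin kernel of $q$ at $t$ & Section 1\\
$\cK_\eps$, $\cS_\eps$, $\cC_\eps$ & killing, stochastic and conductance families & Section~\ref{sec:model}\\
$g_q^A$ & weight of the paths avoiding $A$ & Section~\ref{sec:prelim}\\
$G_\theta$ & symmetric Green function & Section~\ref{sec:prelim3}\\
$u_\theta$, $v_\theta$ & $G_\theta(o,\cdot)$ and $G_\theta(\cdot,y)$ & Section~\ref{sec:prelim3}\\
$\P_\theta$, $N_z$ & law of the path from $o$ to $y$, visits to $z$ & Section~\ref{sec:prelim3}
\end{tabular}
\end{center}

\end{document}
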